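\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\e}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Ren}{\mathcal{U}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Pb}{\overline{\Pi}}
\newcommand{\Yb}{\overline{Y}}

\begin{document}
\title{Distribution-free relative error bounds for approximations\\ of heavy-tailed risk models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruin probabilities are usually computed after the claim size distribution has been replaced by a tractable one. We determine how much relative accuracy this step can cost. If the claim tails and net profit rates of two classical risk models agree within a factor $e^d$, then their values of $\log(e/\psi)$, where $\psi$ is the ruin probability, agree within a factor $e^{14d}$. This holds for every initial capital, every finite or infinite horizon, every nonnegative safety loading and all claim distributions with a finite mean, and it extends to spectrally one-sided L\'evy processes. The resulting relative error, of order $d\log(e/\psi)$, cannot be improved in general. For regularly varying claims it is of order at most $d\log(e/(1-\rho))$, where $\rho$ is the load, uniformly in capital and horizon. We deduce matching upper and lower bounds on the number of phases that a phase-type approximation of the Pareto model needs. We also prove a load-free relative error bound for ultimate ruin under renewal arrivals, that is, for the GI/GI/1 waiting time.
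\end{abstract}

\section{Introduction}
To evaluate a ruin probability, one first replaces the true claim size distribution by a fitted one, a phase-type one, or a mixture of a phase-type bulk and a heavy tail. The probabilities of interest are small, so the error of this step has to be measured in relative terms. Safety loadings are small too, and ruin may then involve a very large number of claims, each of which contributes to the error. In this paper, we prove that these contributions hardly accumulate. A relative error in the claim tail and the net profit rate is amplified by at most an absolute constant times $\log(e/\psi)$, whatever the claim distribution, the capital, the horizon and the loading.

Earlier error bounds are of three kinds. The first kind concerns phase-type approximations. Vatamidou, Adan, Vlasiou and Zwart \cite{VAVZ14} bound the absolute error of the ultimate ruin probability by a multiple of the uniform distance between the stationary excess claim distributions. Their bound was refined by Peralta et al.\ \cite[Theorem 4.1]{PRXY}. For large capital the refined multiplier tends to $\rho/(1-\rho)$, so the bound neither decreases with the ruin probability nor survives heavy traffic.

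The second kind comes from the continuity problem for risk models, which asks for inequalities between a distance on the inputs and a distance on the ruin probabilities. Such inequalities are known in weighted and Kantorovich metrics \cite{EKR,GV}; see \cite{Kan} for recent results and further references. Their constants deteriorate as the loading vanishes. Bounds for geometric sums that are suited to heavy traffic exist under moment conditions \cite{Gor,Kal}, but they control absolute errors. For finite horizons, Loisel, Mazza and Rulli\`ere \cite{LMR} give algorithms for the influence function of the ruin probability.

The third kind is our starting point. In \cite{VAVZ13}, Vatamidou et al.\ single out relative errors and small loadings as the weak points of the available bounds. They take the claims to be a mixture of a phase-type and a subexponential distribution, and they construct corrected phase-type approximations whose relative error is bounded uniformly in the capital. That result concerns the infinite horizon and requires the heavy-tailed weight to be small, in a way that depends on the load. It also treats the mixture as exact, which leaves open the error made in fitting it.

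Our main result, Theorem~\ref{t.main}, is a relative error bound with an absolute constant, valid for all claim distributions and all horizons. We know of no earlier bound of this type, even for the infinite horizon. In that case we also find the best possible inequality. For the usual heavy-tailed classes we remove the factor $\log(e/\psi)$, and we conclude that mixtures as in \cite{VAVZ13} reproduce the ruin probability to any relative accuracy, for all capitals and horizons at once. We further determine the order of the number of phases needed for Pareto claims, and we treat renewal arrivals. The closest results in spirit are the entrywise perturbation bounds for finite Markov chains \cite{OC,TKW}, whose constants depend on the number of states or on the chain.

The proof rests on an exact formula for the first-order perturbation of the finite-time ruin probability. In heavy traffic, a change in the claims and the compensating change in the premium have large effects that nearly cancel. The formula carries out this cancellation and leaves a gain term and a loss term, each monotone in the perturbation. When the perturbation merely speeds up time, the ruin probability increases, which shows that the loss is dominated by the gain. The gain is in turn the expectation of a variable with a universal exponential tail, taken over an event that is no more likely than ruin.

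Section~\ref{s.formula} describes the model and the perturbation formula, and Section~\ref{s.bounds} contains the error bounds. They are applied to phase-type approximations in Section~\ref{s.ph}. Section~\ref{s.renewal} deals with renewal arrivals. The proofs are collected in the Appendix.

\section{Perturbation of the ruin probability}\label{s.formula}
In the classical risk model, premiums are collected at rate $c$ and claims arrive according to a Poisson process $\{N_t\}$ with rate $\lambda>0$. The claims $C_i$ are i.i.d.\ copies of a positive variable $C$ with distribution $F$ and finite mean. We write $\Fb=1-F$, $\Pi=\lambda F$ and $\Pb=\lambda\Fb$, and $F^e$ denotes the stationary excess distribution, with density $\Fb/\e C$. The net profit rate $m=c-\lambda\e C$ is assumed to be nonnegative, and the load is $\rho=1-m/c$. The claim surplus and the ruin probability are
\[
X_t=\sum_{i=1}^{N_t}C_i-ct,\qquad \psi(u,t)=\pr\Big(\sup_{s\le t}X_s>u\Big),\qquad u\ge0,\quad 0<t\le\infty,
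\]
and $\psi(u)=\psi(u,\infty)$. Recall that $\psi(\cdot,t)$ is also the tail of the workload at time $t$ in an initially empty M/G/1 queue. We set
\[
Y_t=-X_t,\qquad L(u,t)=\log\frac{e}{\psi(u,t)},\qquad h(p)=p\log\frac ep .
\]
The function $h$ increases on $[0,1]$. When several models are compared, their quantities carry subscripts.

We encode a model by its \emph{profile}
\begin{equation}\label{e.profile}
A(x)=m+\int_x^\infty\Pb(y)\,dy,\qquad A(\infty)=m .
\end{equation}
Thus $A(x)=c-\lambda\e\min(C,x)$ is the net profit rate when claims are capped at $x$, and $A(x)-A(z)$ is the net premium of the reinsurance layer $(x,z]$. A nonzero combination of profiles with nonnegative coefficients is again a profile.

Let $\nu$ be the measure on $(0,\infty)^2$ given by
\[
\int f\,d\nu=\int\Pi(dz)\int_0^zf(z-y,y)\,dy .
\]
Let $(H_\ell,D_\ell)_{\ell\ge0}$ be a compound Poisson process in $[0,\infty)\times[0,\infty]$, independent of $Y$, with jump intensity $\nu+m\delta_{(0,\infty)}$. Its total jump rate is $c$, and we call the jumps $(0,\infty)$ \emph{killing} jumps. The other jumps are distributed as the overshoot and undershoot of $X$ at a new maximum. This process is a standard object of fluctuation theory; see e.g.\ \cite[Chapter 1]{DLG}.

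For a bounded function $B$, define for $x\ge0$ and $y>0$ the kernels
\[
g^B(x,y)=B(x)-B(x+y),\qquad k^B(x,y)=\int_{(x,x+y]}(z-x)B(x+y-z)\,\Pi(dz),
\]
and let them vanish for all other $(x,y)$. The \emph{gain} and the \emph{loss} in direction $B$, at the point $(u,t)$, are
\begin{align*}
\G[B]&=\e\Big[\frac{Y_t}{t}\int_0^\infty\ell\,g^B(u-H_\ell,Y_t-D_\ell)\,d\ell\Big],\\
\Lo[B]&=\e\Big[\int_0^\infty\ell\,k^B(u-H_\ell,Y_t-D_\ell)\,d\ell\Big].
\end{align*}

\begin{theorem}\label{t.formula}
\textup{\textbf{Perturbation formula.}} Let $A_\theta=a_0(\theta)A_0+a_1(\theta)A_1$, $\theta\in[0,1]$, be a path of profiles from $A_0$ to $A_1$, where $a_0$ and $a_1$ are nonnegative and continuously differentiable. Write $\dot A_\theta=\partial_\theta A_\theta$. For each $\theta$ and almost every $(u,t)\in(0,\infty)^2$,
\[
\psi_\theta(u,t)-\psi_0(u,t)=\int_0^\theta\big(\G_r[\dot A_r]-\Lo_r[\dot A_r]\big)\,dr .
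\]
\end{theorem}

The gain is monotone in the layers of $B$, and the loss is monotone in $B$ itself. It is therefore enough to estimate them for $B=A$ and for constant $B$.

\begin{theorem}\label{t.terms}
\textup{\textbf{Size of the gain and the loss.}} In every classical model, for almost every $(u,t)$,
\[
0\le\Lo[A]\le\G[A]\le6\,h(\psi(u,t)),\qquad 0\le A(u)\,\Lo[1]\le h(\psi(u,t)).
\]
\end{theorem}

\section{Relative error bounds for the ruin probability}\label{s.bounds}
Our main theorem also covers \emph{L\'evy risk models}. In such a model, $X$ is a L\'evy process without negative jumps that is not a pure drift. It has L\'evy measure $\Pi$, Gaussian variance $\sigma^2$ and mean $\e X_1=-m\le0$. Its profile is given by \eqref{e.profile} for $x>0$, with $\Pb(y)=\Pi(y,\infty)$.

\begin{definition}\label{d.distance}
For $U\in(0,\infty]$, the distance $d_U$ between two models is the smallest $d\in[0,\infty]$ such that $e^{-d}J_0\le J_1\le e^dJ_0$ whenever $J$ is one of the quantities
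\[
\sigma^2,\qquad A(U),\qquad A(x)-A(z)\quad(0<x\le U,\ x<z<\infty).
\]
\end{definition}

For classical models, $d_\infty\le d$ says exactly that $m_1$ and $m_0$ agree within a factor $e^d$, and that so do $\Pb_1(x)$ and $\Pb_0(x)$ for all $x$. The first condition is automatic if the approximation preserves $\lambda$, $c$ and the mean claim. We always have $d_U\le d_\infty$. Finite $U$ is useful because a light-tailed model can be close to a heavy-tailed one in $d_U$.

\subsection{Arbitrary claim size distributions}

\begin{theorem}\label{t.main}
Suppose that two L\'evy risk models satisfy $d_U\le d$. Then, for all $u\in[0,U)$ and $t\in(0,\infty]$,
\begin{equation}\label{e.main}
e^{-14d}\le\frac{\log\big(e/\psi_1(u,t)\big)}{\log\big(e/\psi_0(u,t)\big)}\le e^{14d}.
\end{equation}
In particular, whenever $d\,L_0(u,t)\le1/30$,
\[
\Big|\frac{\psi_1(u,t)}{\psi_0(u,t)}-1\Big|\le25\,d\,\log\frac{e}{\psi_0(u,t)}.
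\]
\end{theorem}

To obtain all ruin probabilities above a level $p$ with relative error $\varepsilon$, it is thus enough to approximate the model with accuracy of order $\varepsilon/\log(e/p)$. For the infinite horizon, a separate and elementary argument gives an optimal inequality. It is stated in terms of $Q(x)=\frac{\rho}{1-\rho}\overline{F^e}(x)$, the usual subexponential approximation of $\psi(x)$.

\begin{theorem}\label{t.infinite}
Consider two classical models with $\rho_0,\rho_1<1$, and let $r\ge1$. If $Q_1\le rQ_0$ on $[0,u]$, then $\psi_1(u)\le\psi_0(u)^{1/r}$.
\end{theorem}

\begin{remark}\label{r.sharp}
Fix any $F$ with finite variance, heavy-tailed or not, and let $\mu_e$ be the mean of $F^e$. Take $\Pi_1=e^d\Pi_0$ and $m_1=e^{-d}m_0$, so that $d_\infty=d$ and $Q_1=rQ_0$ with $r=e^{2d}$. Let $m_0\to0$ with $u=v\mu_eQ_0(0)$. By R\'enyi's theorem on geometric sums \cite{Kal}, $\psi_0(u)\to e^{-v}$ and $\psi_1(u)\to e^{-v/r}$. Hence the exponent in Theorem~\ref{t.infinite} is optimal. Letting $v\to\infty$ shows that the logarithm in Theorem~\ref{t.main} is needed, and that the best constant in \eqref{e.main} lies between $2$ and $14$. We have not determined it.
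\end{remark}

\subsection{Tail behavior}
The bound of Theorem~\ref{t.main} grows slowly as $\psi\to0$. Under heavy tails this growth stops. Recall that $F\in\mathcal S^*$ if $F$ has unbounded support and
\[
\int_0^x\Fb(x-y)\Fb(y)\,dy\sim2\,\e C\,\Fb(x),\qquad x\to\infty .
\]
This class \cite{Klu} contains the Pareto distributions with finite mean and the lognormal and heavy-tailed Weibull distributions.

\begin{theorem}\label{t.heavy}
Consider two classical models with $\rho_0<1$ and $d_\infty\le d$, and put
\[
R=\sup_{u\ge0,\ 0<t\le\infty}\Big|\log\frac{\psi_1(u,t)}{\psi_0(u,t)}\Big| .
\]
\begin{itemize}
\item[(a)] If $F_0\in\mathcal S^*$, there are $d_0>0$ and $K<\infty$, depending only on model $0$, such that $R\le Kd$ when $d\le d_0$.
\item[(b)] If $\Fb_0(x)\le2^\gamma\,\Fb_0(2x)$ for all $x\ge0$, and $d\le1$, then
\[
R\le K_\gamma\,d\,\log\frac{e}{1-\rho_0},
\]
where $K_\gamma$ depends only on $\gamma$.
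\end{itemize}
\end{theorem}

Every regularly varying tail satisfies the condition in (b) for some $\gamma$.

\begin{remark}
Closeness of the claim tails in ratio is necessary. Indeed, $\psi(u,t)/t\to\Pb(u)$ as $t\to0$, so $R\ge\sup_x|\log(\Pb_1(x)/\Pb_0(x))|$. The dependence on the load in (b) is also of the right order. For Pareto claims with index above $2$, it is shown in \cite{OBG} that, for some $a>0$,
\[
\psi(u)\sim e^{-(1-\rho)u/\mu_e}\quad\text{as }\rho\to1,\quad\text{uniformly in }u\le\frac{a}{1-\rho}\log\frac1{1-\rho}.
\]
For $\Pi_1=\Pi_0$ and $m_1=e^{-d}m_0$, this gives $R\ge\big(a(1-e^{-d})/\mu_e-o(1)\big)\log\frac1{1-\rho_0}$.
\end{remark}

\section{Phase-type approximations}\label{s.ph}
\subsection{Mixture models}
Theorem~\ref{t.heavy} justifies modeling the claims by a phase-type bulk and a heavy tail.

\begin{corollary}\label{c.mixture}
Let $F$ be continuous and satisfy the condition of Theorem~\ref{t.heavy}(a) or (b), and let $\rho<1$. Fix $x_0$ with $F(x_0)>0$, and $\varepsilon>0$. There is a phase-type distribution $P$ such that replacing $F$ by the mixture
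\[
F(x_0)\,P+\Fb(x_0)\,\pr(C\in\cdot\mid C>x_0)
\]
changes $\psi(u,t)$ by a relative error of at most $\varepsilon$, for all $u\ge0$ and $t\in(0,\infty]$.
\end{corollary}

\subsection{The number of phases for Pareto claims}
A purely phase-type model has an exponential tail, so it can be accurate only on a bounded range of capitals. Let $\Fb(x)=(1+x)^{-\alpha}$ with $\alpha>1$. Call a claim distribution \emph{$(U,\varepsilon,p)$-accurate} if it has the same mean as $F$ and its ruin probability $\tilde\psi$ satisfies
\[
|\tilde\psi(u,t)/\psi(u,t)-1|\le\varepsilon
\]
for all $\lambda>0$, $c\ge\lambda\e C$, $u<U$ and $t\in(0,\infty]$ such that $\psi(u,t)\ge p$. Let $n(U,\varepsilon,p)$ be the least number of phases of such a phase-type distribution.

\begin{theorem}\label{t.pareto}
There are $K,\varepsilon_0>0$, depending only on $\alpha$, such that for $U\ge2$, $\varepsilon\le\varepsilon_0$ and $p\in(0,1)$,
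\[
n(U,\varepsilon,p)\le K\log\Big(\frac{\log(e/p)}{\varepsilon}\Big)\log\Big(\frac{U\log(e/p)}{\varepsilon}\Big).
\]
If in addition $p\le\varepsilon(1+U)^{1-\alpha}$, then $n(U,\varepsilon,p)\ge K^{-1}\log U\,\log(1/\varepsilon)$.
\end{theorem}

For instance, if $U$ is large, $p=U^{-\alpha-1}$ and $1/U\le\varepsilon\le1/\log U$, both bounds are of order $\log U\log(1/\varepsilon)$. The upper bound is attained by an explicit hyperexponential distribution, the same for all loadings and horizons.

\section{Renewal arrivals}\label{s.renewal}
Now let the premium rate be $1$ and let the interarrival times be i.i.d.\ copies of a variable $V$ with mean $1$, independent of the nonnegative claims. Put $m=1-\e C>0$ and
\[
M=\sup_{n\ge0}\sum_{i=1}^n(C_i-V_i),\qquad\psi(u)=\pr(M>u).
\]
This is the ultimate ruin probability, and also the tail of the stationary waiting time in the GI/GI/1 queue. The ladder height distribution is no longer explicit, but the bound keeps its form.

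\begin{theorem}\label{t.renewal}
Suppose that $V$ has a density and $\e V^3<\infty$. There is a constant $K$, depending only on the distribution of $V$, with the following property. If $d\le1$ and two claim distributions satisfy
\[
e^{-d}\,\Fb_0\le\Fb_1\le e^d\,\Fb_0,\qquad e^{-d}m_0\le m_1\le e^dm_0,
\]
then, for all $u\ge0$,
\[
e^{-Kd}\le\frac{\log(e/\psi_1(u))}{\log(e/\psi_0(u))}\le e^{Kd}.
\]
\end{theorem}

\begin{remark}
Some condition on $V$ is needed. Take $V\equiv1$. Let $F_0$ put masses $2\eta,1-3\eta,\eta$ at $0,1,2$, and let $F_1$ put masses $4\eta,1-5\eta,\eta$ at $\frac12,1,2$. Then $m_0=m_1=\eta$, and the tails agree within a factor $1+O(\eta)$. In the first model the ladder height equals $1$ with probability $\frac12$. In the second it equals $\frac12$ or $1$ with probability $\frac14$ each. Hence $\psi_0(\frac12)=\frac12$ and $\psi_1(\frac12)=\frac38$ for every $\eta\in(0,\frac15)$. We do not know whether Theorem~\ref{t.renewal} extends to finite horizons.
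\end{remark}

\section*{Appendix}
A hat denotes the Laplace transform of a function on $[0,\infty)$. For a classical model, let
\[
\Psi(s)=\log\e e^{sY_1}=s^2\hat A(s),\qquad\varphi(s)=\frac{\Psi(s)}s=c-\int_0^\infty e^{-sx}\,\Pb(x)\,dx .
\]
The function $\varphi$ increases continuously and strictly from $m$ to $c$. For $b,s>0$ we have $\e e^{-sH_\ell-bD_\ell}=e^{-\ell\kappa(b,s)}$, where
\begin{equation}\label{e.kappa}
\kappa(b,s)=c-\int e^{-sx-by}\,\nu(dx,dy)=\frac{\Psi(b)-\Psi(s)}{b-s}.
\end{equation}
Difference quotients are extended to $b=s$ by continuity.

For $q>0$, let $b=b(q)>0$ solve $\Psi(b)=q$. We use three classical facts \cite{Kyp}. First, the maximum $\Yb_t=\sup_{s\le t}Y_s$, taken at an independent exponential time with rate $q$, is exponential with rate $b$. Second, the maximum of $X$ at that time has Laplace transform $q/(b\kappa(b,s))$. Equivalently,
\begin{equation}\label{e.WH}
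\psi^*(s,q):=\int_0^\infty\!\!\int_0^\infty e^{-su-qt}\psi(u,t)\,du\,dt=\frac1{qs}-\frac1{sb\,\kappa(b,s)} .
\end{equation}
Third, Kendall's identity and its derivative in $q$ give, on $y>0$,
\begin{equation}\label{e.Kendall}
\int_0^\infty e^{-qt}\,\frac yt\,\pr(Y_t\in dy)\,dt=e^{-by}dy,\qquad
\int_0^\infty e^{-qt}\,\pr(Y_t\in dy)\,dt=\frac{e^{-by}}{\Psi'(b)}\,dy .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.formula}]
Fix a model on the path and a linear combination $B$ of $A_0$ and $A_1$. Put
\[
I^B=\frac{b\hat B(b)-s\hat B(s)}{b-s},\qquad\kappa_b=\partial_b\kappa(b,s)=\int ye^{-sx-by}\,\nu(dx,dy).
\]
Direct integration gives
\[
\iint e^{-sx-by}g^B(x,y)\,dx\,dy=\frac{I^B}b,\qquad\iint e^{-sx-by}k^B(x,y)\,dx\,dy=\hat B(b)\,\kappa_b .
\]
Since $\int_0^\infty\ell e^{-\ell\kappa}d\ell=\kappa^{-2}$, it follows from \eqref{e.Kendall} that the Laplace transform of $\G[B]-\Lo[B]$ in $(u,t)$ is
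\begin{equation}\label{e.transform}
\frac{I^B}{b\kappa^2}-\frac{\hat B(b)\,\kappa_b}{\Psi'(b)\,\kappa^2}.
\end{equation}
For $B=A_0$ and $B=A_1$ the kernels are nonnegative, and both terms of \eqref{e.transform} are finite and continuous along the path. Hence all integrals converge absolutely, also after integration over $\theta$.

Next, we differentiate \eqref{e.WH} as the profile moves in direction $B$, with $s$ and $q$ fixed. The derivative of $\Psi(s)$ is $s^2\hat B(s)$. Therefore the derivative of $b$ is $\dot b=-b^2\hat B(b)/\Psi'(b)$, and the derivative of $\kappa$ at fixed arguments is
\begin{equation}\label{e.kappaB}
\frac{b^2\hat B(b)-s^2\hat B(s)}{b-s}=b\hat B(b)+sI^B .
\end{equation}
Thus the derivative of $\psi^*$ equals
\[
\frac{b\big(b\hat B(b)+sI^B\big)+\dot b\,(\kappa+b\kappa_b)}{sb^2\kappa^2}
=\frac{I^B}{b\kappa^2}+\frac{\hat B(b)}{s\kappa^2}\Big(1-\frac{\kappa+b\kappa_b}{\Psi'(b)}\Big).
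\]
By \eqref{e.kappa}, $\Psi'(b)=\kappa+(b-s)\kappa_b$. The last bracket is therefore $-s\kappa_b/\Psi'(b)$, and the derivative of $\psi^*$ is exactly \eqref{e.transform}. Take $B=\dot A_r$, integrate over $r\in[0,\theta]$, and use the uniqueness of Laplace transforms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.terms}]
\emph{Step 1: the loss is at most the gain.} The model with profile $rA$ has ruin probability $\psi(u,rt)$, whose transform is $\psi^*(s,q/r)/r$. Its derivative at $r=1$ is $-\partial_q(q\psi^*)$, which is the transform of the nonnegative measure $t\,\psi(u,dt)\,du$. By the previous proof, this derivative is also the transform of $\G[A]-\Lo[A]$. Hence $\Lo[A]\le\G[A]$ almost everywhere.

\emph{Step 2: an event that is no more likely than ruin.} Let
\[
\ell_u=\inf\{\ell:H_\ell>u\},\qquad\Ev=\{D_{\ell_u}\le Y_t\}.
\]
Jumps whose first coordinate exceeds $x$ and whose second coordinate is at most $y$ occur at rate $\int_0^y\Pb(x+y')\,dy'=g^A(x,y)$. By the compensation formula, for $f\ge0$,
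\begin{equation}\label{e.comp}
\e[f(\ell_u);D_{\ell_u}\le y]=\e\int_0^\infty f(\ell)\,g^A(u-H_\ell,y-D_\ell)\,d\ell .
\end{equation}
Moreover, $k^1(x,y)\le\int\min\{(z-x)^+,y\}\,\Pi(dz)=g^A(x,y)$. Taking $f(\ell)=\ell$, we obtain
\begin{equation}\label{e.gain}
\G[A]=\e[\ell_uY_t/t;\Ev],\qquad\Lo[1]\le\e[\ell_u;\Ev].
\end{equation}
Taking $f=1$ shows that $\pr(D_{\ell_u}\le y)$ has transform $I^A/(b\kappa)$ in $(u,y)$. By the first classical fact, $\pr(D_{\ell_u}\le\Yb_t)$ then has transform $I^A/(q\kappa)$ in $(u,t)$. Equation \eqref{e.kappaB} with $B=A$ reads $\kappa=q/b+sI^A$, so this transform equals $\psi^*$. Therefore, almost everywhere,
\begin{equation}\label{e.event}
\pr(\Ev)\le\pr(D_{\ell_u}\le\Yb_t)=\psi(u,t).
\end{equation}
Consequently, any nonnegative variable $E$ with $\pr(E>z)\le e^{-z}$ for all $z>0$ satisfies
\begin{equation}\label{e.entropy}
\e[E;\Ev]\le\int_0^\infty\min\{\psi(u,t),e^{-z}\}\,dz=h(\psi(u,t)).
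\end{equation}

On $\Ev$, the time $\ell_u$ is at most the time of the first jump that is either killing or has first coordinate above $u$. The latter time is exponential with rate $A(u)$. So \eqref{e.gain} and \eqref{e.entropy} give $A(u)\Lo[1]\le h(\psi(u,t))$.

\emph{Step 3: the gain.} Let $\ell^*(y)=\inf\{\ell:D_\ell>y\}$. Put $Z=\ell^*(Y_t)Y_t/t$ if $Y_t>0$, and $Z=0$ otherwise. On $\Ev$ we have $Y_t>0$ and $\ell_u<\ell^*(Y_t)$, so
\begin{equation}\label{e.Z}
\G[A]\le\e[Z;\Ev].
\end{equation}
Note that $Y_t\le ct$. For $0<y\le ct$, set $\beta(y)=0$ if $y/(2t)\le m$, and otherwise let $\beta(y)$ solve $\varphi(\beta)=y/(2t)$. The function $\beta$ is continuous and nondecreasing, and
\begin{align}
\pr(Y_t\ge y)&\le e^{-\beta(y)y+t\Psi(\beta(y))}=e^{-\beta(y)y/2},\label{e.ch1}\\
\pr(\ell^*(y)>\ell)&\le\pr(D_\ell\le y)\le e^{\beta(y)y-\ell y/(2t)}.\label{e.ch2}
\end{align}
If $\beta(y)>0$, both are Chernoff bounds, since $\e e^{-\beta D_\ell}=e^{-\ell\varphi(\beta)}$. If $\beta(y)=0$, the first is trivial and the second follows from $\pr(D_\ell<\infty)=e^{-m\ell}$.

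On $\{Y_t>0\}$ define
\[
E_1=\big(Z/2-\beta(Y_t)Y_t\big)^+,\qquad E_2=\beta(Y_t)Y_t/2,
\]
and let both vanish otherwise. Conditioning on $Y_t$ and using \eqref{e.ch2} gives $\pr(E_1>z)\le e^{-z}$. Since $\beta(y)y$ is continuous and nondecreasing, \eqref{e.ch1} gives $\pr(E_2>z)\le e^{-z}$. Finally,
\begin{equation}\label{e.Zbound}
Z\le2E_1+4E_2 .
\end{equation}
Together with \eqref{e.entropy} and \eqref{e.Z}, this yields $\G[A]\le6h(\psi(u,t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We may assume $0<d<\infty$. First let both models be classical. We join them by the path
\begin{equation}\label{e.path}
A_\theta=\frac{\sinh((1-\theta)d)\,A_0+\sinh(\theta d)\,A_1}{\sinh d},
\end{equation}
which is borrowed from the geometry of Thompson's metric on a cone \cite{Nus}. Differentiation gives
\[
d\,A_\theta+\dot A_\theta=\frac{d\,e^{\theta d}}{\sinh d}\,(A_1-e^{-d}A_0),\qquad
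d\,A_\theta-\dot A_\theta=\frac{d\,e^{-\theta d}}{\sinh d}\,(e^dA_0-A_1).
\]
Hence
\begin{equation}\label{e.J}
|J(\dot A_\theta)|\le d\,J(A_\theta)
\end{equation}
for each of the linear functionals $J(A)=A(U)$ and $J(A)=A(x)-A(z)$ of Definition~\ref{d.distance}. By continuity this includes $x=0$ and $z=\infty$.

Let $u<U$. The gain involves only layers that start in $[0,u]$, so $|\G_\theta[\dot A_\theta]|\le d\,\G_\theta[A_\theta]$. For $z\le U$, write $A(z)=A(U)+(A(z)-A(U))$ to get $|\dot A_\theta(z)|\le d\,A_\theta(z)$. For $z>U$, write $A(z)=A(U)-(A(U)-A(z))$ to get $|\dot A_\theta(z)|\le2d\,A_\theta(U)\le2d\,A_\theta(u)$. Theorem~\ref{t.terms} now gives, almost everywhere,
\begin{equation}\label{e.diff}
\big|\G_\theta[\dot A_\theta]-\Lo_\theta[\dot A_\theta]\big|
\le d\big(\G_\theta[A_\theta]+\Lo_\theta[A_\theta]+2A_\theta(u)\Lo_\theta[1]\big)\le14\,d\,h(\psi_\theta(u,t)).
\end{equation}

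Put $w(\theta)=\psi_0(u,t)+\int_0^\theta(\G_r[\dot A_r]-\Lo_r[\dot A_r])\,dr$. By Theorem~\ref{t.formula} and Fubini's theorem, the following holds for almost every $(u,t)$ with $u<U$. The function $w$ is absolutely continuous, it equals $\psi_\theta(u,t)$ for $\theta=0$, $\theta=1$ and almost every other $\theta$, and $|w'|\le14\,d\,h(w)$ almost everywhere. Since $w(0)>0$, it follows that $w$ stays positive and that $\log\log(e/w)$ is Lipschitz with constant $14d$. This is \eqref{e.main}.

Any $(u,t)$ with $u<U$ and $t\le\infty$ is a limit of such points $(u_n,t_n)$ with $u_n\downarrow u$ and $t_n\uparrow t$. As $X$ has no fixed jump times, $\psi_i(u_n,t_n)\to\psi_i(u,t)$. So \eqref{e.main} holds everywhere.

For a L\'evy model and small $\eta\in(0,U)$, consider the classical model with the same $m$ and with claim intensity $\Pi|_{(\eta,\infty)}+\sigma^2\eta^{-2}\delta_\eta$. Its profile equals $A$ on $[\eta,\infty)$ and has slope $-\Pb(\eta)-\sigma^2\eta^{-2}$ on $(0,\eta)$. Since $\Pb(\eta)=\lim_{z\downarrow\eta}(A(\eta)-A(z))/(z-\eta)$, the two approximating models still satisfy $d_U\le d$. As $\eta\to0$, their Laplace exponents converge to the original ones. The processes therefore converge in the Skorokhod topology, and their maxima over $[0,t]$ converge in distribution for finite $t$. This proves \eqref{e.main} at the common continuity points $u$ of $\psi_0(\cdot,t)$ and $\psi_1(\cdot,t)$. The remaining $(u,t)$ follow by the same monotone limit.

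Finally, \eqref{e.main} gives $|\log(\psi_1/\psi_0)|\le(e^{14d}-1)L_0$. If $dL_0\le1/30$, then $d\le1/30$, and the right-hand side is at most $18\,dL_0\le0.6$. The last claim follows because $e^x-1\le1.38x$ on $[0,0.6]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.infinite}]
By the Pollaczek--Khinchine formula, $\psi(u)$ is the probability that $H$ exceeds $u$ before the first killing jump. Killing jumps arrive at rate $m$, independently of $H$. Thus $\psi(u)=\e e^{-T}$, where $T=m\ell_u$ is the passage time over $u$ of a compound Poisson process in which jumps larger than $x$ occur at rate $(A(x)-m)/m=Q(x)$.

The distribution of $T$ depends only on the restriction of $Q$ to $[0,u]$. By the quantile coupling of the jumps, $T$ decreases stochastically when this restriction increases. Replacing $Q$ by $rQ$ replaces $T$ by $T/r$. Hence $T_1$ is stochastically larger than $T_0/r$, and Jensen's inequality gives
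\[
\psi_1(u)\le\e e^{-T_0/r}\le\big(\e e^{-T_0}\big)^{1/r}=\psi_0(u)^{1/r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.heavy}]
We use the path \eqref{e.path} with $U=\infty$. The term $\Lo_\theta[1]$ is then not needed in \eqref{e.diff}, so the left-hand side there is at most $2d\,\G_\theta[A_\theta]$. If $\G_\theta[A_\theta]\le K\psi_\theta$ almost everywhere for each $\theta$, the argument after \eqref{e.diff}, applied to $\log w$, gives $R\le2Kd$. It remains to find such a $K$.

By \eqref{e.J}, each of $\Pb_\theta$, $m_\theta$ and $c_\theta$ lies within a factor $e^d$ of its value at $\theta=0$. We fix $\theta$ and drop it from the notation. Let $\pi(y)=g^A(u,y)/c$ be the probability that the first jump of $(H,D)$ lies in $(u,\infty)\times[0,y]$. By \eqref{e.event}, almost everywhere,
\begin{equation}\label{e.first}
\psi(u,t)\ge\e\,\pi(\Yb_t).
\end{equation}

(a) Let $N$ be the number of jumps of $(H,D)$ in $[0,\ell_u]$. The jump times are independent of the jump sizes and have mean spacing $1/c$. Since $Y_t\le ct$, \eqref{e.gain} gives $\G[A]\le\e[N;\Ev]$. With $f=\Pb/c$,
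\[
\pr(N=n,\,D_{\ell_u}\le y)\le\int_{[0,u]}f^{*(n-1)}(dx)\int_0^yf(u-x+y')\,dy'\le\int_0^yf^{*n}(u+y')\,dy'.
\]
As $\pi(y)=\int_0^yf(u+y')\,dy'$, it follows from \eqref{e.first} that
\[
\G[A]\le\psi(u,t)\,\sup_{x\ge0}\sum_{n\ge1}n\,\frac{f^{*n}(x)}{f(x)} .
\]
For $F_0\in\mathcal S^*$, the density $f_e$ of $F_0^e$ is bounded and subexponential. Kesten's bound for densities \cite[Chapter 4]{FKZ} states that for each $\eta>0$ there is $K_\eta$ with $f_e^{*n}\le K_\eta(1+\eta)^nf_e$ for all $n$, outside a fixed compact interval. On that interval the bound holds too, because $f_e^{*n}\le f_e(0)$ and $f_e$ is positive and nonincreasing. Now $f$ is within a factor $e^{2d}$ of $\rho_0f_e$. If $e^{2d_0}(1+\eta)\rho_0<1$, the supremum above is therefore bounded uniformly in $\theta$ and $d\le d_0$.

(b) On the path, $1-\rho\ge e^{-2}(1-\rho_0)$ and $\Pb(x)\le2^{\gamma'}\Pb(2x)$ with $\gamma'=\gamma+3$. For $n\ge1$ this implies $\Pb(u/n+y)\le(2n)^{\gamma'}\Pb(u+y)$, and hence
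\[
g^A(u/n,y)\le c\,(2n)^{\gamma'}\pi(y).
\]
Let $\zeta$ be the time of the first killing jump and $N'$ the number of jumps in $[0,\zeta]$. Then $c\zeta$ is exponential and $N'$ is geometric, both with mean $1/(1-\rho)$.

On $\Ev$, some jump $(x,y)$ before $\zeta$ has $x>u/(N'-1)$ and $y\le Y_t$. We bound $\ind_\Ev$ by the number of such jumps and apply the Mecke formula for Poisson processes \cite[Theorem 4.1]{LP}. Inserting a non-killing jump before $\zeta$ leaves $\zeta$ unchanged, increases $N'$ by one, and does not increase the variable $Z$ of \eqref{e.Z}. So, for $z\ge0$,
\begin{equation}\label{e.mecke}
\e[Z\ind_{\{Z>z\}};\Ev]\le\e\big[Z\ind_{\{Z>z\}}\,\zeta\,g^A(u/N',Y_t)\big]
\le\e\big[Z\ind_{\{Z>z\}}\cdot c\zeta\cdot(2N')^{\gamma'}\cdot\pi(\Yb_t)\big].
\end{equation}

We estimate the four factors in $L^4$, with constants $K$ that depend only on $\gamma$. By \eqref{e.Zbound}, $\pr(Z>z)\le2e^{-z/6}$, so the first has norm at most $\|Z\|_8\,\pr(Z>z)^{1/8}\le Ke^{-z/48}$. The norms of the second and third are at most $K(1-\rho)^{-1}$ and $K(1-\rho)^{-\gamma'}$.

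For the fourth, put $a=\e\,\pi(\Yb_t)$ and $y_0=\sup\{y:\pi(y)\le2a\}$. If $y_0=\infty$, then $\pi\le2a$. Otherwise, $\pr(\Yb_t>y_0)\le1/2$ by Markov's inequality. Since $Y$ has no positive jumps, the strong Markov property gives $\pr(\Yb_t>jy_0)\le2^{-j}$. The function $\pi$ is continuous, nondecreasing and concave with $\pi(0)=0$, so $\pi(jy_0)\le2ja$ and $\pr(\pi(\Yb_t)>2ja)\le2^{-j}$. In both cases $\|\pi(\Yb_t)\|_4\le Ka\le K\psi(u,t)$.

Combining \eqref{e.event}, \eqref{e.Z}, \eqref{e.mecke} and H\"older's inequality, we find
\[
\G[A]\le\big(z+Ke^{-z/48}(1-\rho)^{-1-\gamma'}\big)\psi(u,t).
\]
The choice $z=48(1+\gamma')\log\frac1{1-\rho}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.mixture}]
Let $C'$ be distributed as $C$ given $C\le x_0$. Let $P_n$ be the distribution of a sum of $\lceil nC'\rceil$ independent exponential variables with rate $n$; it is phase-type. As $n\to\infty$, its mean tends to $\e C'$, and its distribution function tends uniformly to that of $C'$, which is continuous. For $x\ge4(x_0+1)$, a Chernoff bound gives
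\[
\overline{P}_n(x)\le2^{n(x_0+1)}e^{-nx/2}\le e^{-nx/4}.
\]
In both classes of distributions, $e^x\Fb(x)$ is bounded away from zero. Hence the ratio of the tail of the mixture to $\Fb$ tends to $1$ uniformly. The net profit rates tend to $m>0$. Thus $d_\infty\to0$, and Theorem~\ref{t.heavy} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pareto}]
All constants in this proof depend only on $\alpha$.

\emph{Upper bound.} We discretize the gamma integral by the trapezoidal rule, as in \cite{BM}. For small $\delta>0$, let $\eta=1/\log(1/\delta)$, $r_j=e^{j\eta}$ and
\[
S(x)=\frac{\eta}{\Gamma(\alpha)}\sum_{j\in\mathbb Z}r_j^\alpha e^{-(1+x)r_j}.
\]
Poisson summation and the bound $|\Gamma(\alpha+i\xi)|\le Ke^{-|\xi|}$ give, uniformly in $x\ge0$,
\[
\frac{S(x)}{\Fb(x)}=\sum_{k\in\mathbb Z}\frac{\Gamma(\alpha+2\pi ik/\eta)}{\Gamma(\alpha)}(1+x)^{-2\pi ik/\eta}=1+O(\delta).
\]
Let $S_0$ be the part of $S$ with $r_-\le r_j\le1/\delta$, where $r_-^{\alpha-1}=\delta U^{-\alpha}$. It has $O(\log(1/\delta)\log(U/\delta))$ terms.

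Since $v^\alpha e^{-v}\le K/v$, the terms with $r_j>1/\delta$ add up to $O(\delta)\Fb(x)$. The terms with $r_j<r_-$ add up to a function whose supremum and integral are both $O(r_-^{\alpha-1})$. Its integral over $(x,z)$ is therefore $O(\delta U^{-\alpha}\min\{1,z-x\})$, which is $O(\delta)\int_x^z\Fb$ when $x\le2U$. Thus
\[
\int_x^zS_0=(1+O(\delta))\int_x^z\Fb,\qquad0\le x\le2U,\quad x<z\le\infty .
\]
In particular, $S_0(0)=1+O(\delta)$ and $\int_0^\infty S_0=(1+O(\delta))\e C$. So there is $\omega=1+O(\delta)$ such that $S_0(\omega x)/S_0(0)$ is a hyperexponential tail with mean $\e C$. Since $\Fb(\omega x)/\Fb(x)=1+O(\delta)$ uniformly, the resulting model has $d_U=O(\delta)$ for all $\lambda$ and $c\ge\lambda\e C$. Apply Theorem~\ref{t.main}, with $\delta$ a small multiple of $\varepsilon/\log(e/p)$.

\emph{Lower bound.} Put $a=\alpha-1$, so that $\overline{F^e}(u)=(1+u)^{-a}$. Take $t=\infty$ and $\rho=\varepsilon$. By the Pollaczek--Khinchine formula,
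\[
\varepsilon(1+u)^{-a}\le\psi(u)\le\sum_{k\ge1}\varepsilon^kk\,(1+u/k)^{-a}\le\varepsilon(1+O(\varepsilon))(1+u)^{-a}.
\]
Hence $\psi(u)\ge p$ for $u<U$, and an accurate approximation satisfies $\tilde\psi(u)=\varepsilon(1+O(\varepsilon))(1+u)^{-a}$ on that range.

If its claims have $n$ phases, then $\tilde\psi(u)=\mathbf v^{\top}e^{\mathbf Tu}\mathbf w$ for an $n\times n$ matrix $\mathbf T$ \cite[Chapter IX]{AA}. So the matrix $(\tilde\psi(u_j+u_k))_{j,k=0}^n$ is singular for any points $u_j\ge0$. Choose $u_j=(e^{j\eta}-1)/2$ with $\eta=\min\{1,(\log U)/n\}$. Then $u_j+u_k<U$ and
\[
1+u_j+u_k=e^{(j+k)\eta/2}\cosh\big((j-k)\eta/2\big).
\]
Let $f(x)=\cosh(x/2)^{-a}$. After rescaling rows and columns, we see that the Toeplitz matrix $\mathbf M=(f((j-k)\eta))_{j,k=0}^n$ becomes singular when its entries are multiplied by suitable factors $1+O(\varepsilon)$. This perturbation has norm $O(\varepsilon)\sum_{k\in\mathbb Z}f(k\eta)=O(\varepsilon/\eta)$.

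On the other hand, the Fourier transform of $f$ is
\[
\phi(\xi)=2^a|\Gamma(a/2+i\xi)|^2/\Gamma(a)\ge K^{-1}e^{-4|\xi|}.
\]
By Poisson summation, the symbol of $\mathbf M$ at $\omega\in[-\pi,\pi]$ is $\eta^{-1}\sum_k\phi((\omega+2\pi k)/\eta)\ge(K\eta)^{-1}e^{-4\pi/\eta}$. This bounds the smallest eigenvalue of $\mathbf M$ from below. Therefore $e^{-4\pi/\eta}=O(\varepsilon)$. For small $\varepsilon$ this forces $\eta<1$, and then $n=\eta^{-1}\log U\ge K^{-1}\log U\log(1/\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.renewal}]
All constants in this proof depend only on the distribution of $V$. Let $S_n=\sum_{i\le n}(C_i-V_i)$, let $\mu$ be the distribution of $M$, and set $\psi=1$ on $(-\infty,0)$. Let $J\ge0$ be the size of the first weak descending ladder step. Let $\Ren_-$ be the renewal measure of $J$, and $\Ren_+$ that of the strict ascending ladder heights. Define the measure $\Lambda=\e J\cdot\Ren_-*\pr(V\in\cdot)$. Duality and Wald's identity \cite[Chapter VIII]{APQ} give
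\begin{gather}
\mu=\pr(M=0)\,\Ren_+,\qquad\pr(M=0)=\frac m{\e J},\qquad\pr(J>x)=\int\Ren_+(dv)\,\pr(S_1<-x-v),\label{e.dual}\\
m\,\psi(x)=\int_{[0,x]}\mu(dv)\int\Lambda(dy)\,\Fb(x-v+y),\qquad x\ge0.\label{e.ladder}
\end{gather}
By the strong Markov property and monotonicity,
\begin{equation}\label{e.super}
\psi(x)\psi(y)\le\psi(x+y)\qquad\text{for all real }x,y.
\end{equation}

\emph{Step 1: estimates that are uniform in the claims.} As $V$ is not constant, there is $\eta\in(0,1)$ with $\pr(V>1+2\eta)>0$. Markov's inequality gives $\pr(C\le1+\eta)\ge\eta/2$. Hence $\pr(S_1\le-\eta)\ge p$ for a constant $p>0$. It follows that $\e J\ge p\eta$ and $\pr(M=0)\ge p^{\lceil1/\eta\rceil}\pr(M\le1)$. By \eqref{e.dual}, $\pr(M\le1)\le Km$ and $\Ren_+([x,x+1])\le\Ren_+([0,1])\le K$. Using \eqref{e.super}, we get
\begin{equation}\label{e.local}
\mu((x,x+1])\le\psi(x)\,\pr(M\le1)\le Km\,\psi(x),\qquad x\ge0.
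\end{equation}
Also, \eqref{e.dual} gives $\pr(J>x)\le K\sum_{j\ge0}\pr(V>x+j)$, so $\e J^2\le K$.

The distribution of $J$ dominates, as a measure, that of $V-C$ restricted to $\{V>1+2\eta,\ C\le1+\eta\}$. The convolution square of the restricted density of $V$ is bounded below on some interval, of length $l$ say. Hence there is a constant $\beta>0$ such that the sum of two independent copies of $J$ is, with probability $\beta$, the sum of a uniform variable on $[0,l]$ and an independent variable.

\emph{Step 2: a uniform version of Stone's theorem \cite{Sto}.} Let $\mathrm{Leb}$ denote Lebesgue measure on $[0,\infty)$ and $\|\cdot\|$ the total variation norm. We claim that
\begin{equation}\label{e.stone}
\|\Lambda-\mathrm{Leb}\|\le K .
\end{equation}
We have $\mathrm{Leb}=\e J\cdot\Ren_-*\pr(J^e\in\cdot)$, where the stationary excess variable $J^e$ has mean at most $K$. So it suffices to prove that $\|\Ren_-*\delta_a-\Ren_-\|\le K(1+a)$ for $a\ge0$.

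We couple two renewal sequences, started at $0$ and $a$, in rounds. In each round, the lagging sequence first runs until it has caught up with the other. By Lorden's inequality \cite{APQ}, the resulting gap has mean at most $\e J^2/\e J\le K_1$. By Wald's identity, the mean number of steps used is at most $K(1+\text{initial gap})$. Then both sequences take $n=\lceil4K_1/l\rceil$ pairs of steps. With probability at least $1/2$, the gap $G$ before these steps is at most $2K_1$. In that case $G/n\le l/2$, and the uniform component allows us to couple each pair so that the gap shrinks by exactly $G/n$ with probability at least $\beta/2$.

Thus, whatever the past, a round makes the sequences meet with probability at least $\frac12(\beta/2)^n$, and it leaves a gap with mean at most $K_1+4n\e J$. Summing over the rounds, the expected total number of steps before they meet is at most $K(1+a)$. Afterwards the sequences take the same steps, so this number bounds $\|\Ren_-*\delta_a-\Ren_-\|$. This proves \eqref{e.stone}.

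\emph{Step 3: comparison of two models.} Put $\Delta=\Fb_1-\Fb_0$, which vanishes on $(-\infty,0)$. Suppose that $|\Delta|\le\delta\Fb_1$ and $|m_1-m_0|\le\delta m_1$, with $\delta\le1$. We show that, for independent $M_0$ and $M_1$,
\begin{equation}\label{e.compare}
|\psi_1(u)-\psi_0(u)|\le K\delta\,\pr(M_0+M_1>u).
\end{equation}
Let $S_n$ be the walk of model $1$ and $\tau$ its passage time over $u$. By Lindley's equation for model $0$,
\[
\e\,\psi_0(x-S_1)-\psi_0(x)=\e\,\Delta(x+V-M_0),\qquad x\ge0 .
\]
Furthermore, $\e\,\psi_0(u-S_{n\wedge\tau})\to\psi_1(u)$. Splitting paths at the first time of their maximum shows that $\sum_n\pr(S_n\in\cdot\,;\tau>n)$ is the image of $\ind_{\{v\le u\}}\Ren_{+,1}(dv)\,\Ren_{-,1}(dy)$ under $(v,y)\mapsto v-y$. Telescoping in $n$ and using \eqref{e.dual}, we obtain
\[
\psi_1(u)-\psi_0(u)=\frac1{m_1}\int_{[0,u]}\mu_1(dv)\int\mu_0(dw)\int\Lambda_1(dy)\,\Delta(u-v-w+y).
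\]
The integral converges absolutely by \eqref{e.stone}.

By \eqref{e.ladder} for model $1$, the region $v+w\le u$ contributes at most
\[
\delta\int_{[0,u]}\mu_0(dw)\,\psi_1(u-w)\le\delta\,\pr(M_0+M_1>u)
\]
in absolute value.

In the remaining region, fix $x=u-v\ge0$, so that $w>x$, and split $\Lambda_1$ into $\mathrm{Leb}$ and $\Lambda_1-\mathrm{Leb}$. For the first part, the integral over $y$ equals $\int_0^\infty\Delta=m_0-m_1$. Its integral over $w>x$ is therefore at most $\delta m_1\psi_0(x)$ in absolute value. For the second part, \eqref{e.stone} and \eqref{e.local} bound the integral over $(w,y)$ by
\[
K\delta\sup_{y\ge0}\int_{(x,x+y]}\mu_0(dw)\,\Fb_1(x+y-w)\le K\delta\,m_0\psi_0(x)\sum_{j\ge0}\Fb_1(j)\le K\delta\,m_1\psi_0(x).
\]
Since $\int_{[0,u]}\mu_1(dv)\,\psi_0(u-v)\le\pr(M_0+M_1>u)$, inequality \eqref{e.compare} follows.

\emph{Step 4: conclusion.} Two independent copies $M,M'$ of the maximum satisfy
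\[
\pr(M+M'>u)\le h(\psi(u)).
\]
To see this, realize them with independent uniform variables $\omega,\omega'$ so that $\{M>x\}=\{\omega<\psi(x)\}$, and likewise for $M'$. If $M+M'>u$, there are $x<M$ and $y<M'$ with $x+y=u$. Then $\omega\omega'<\psi(u)$ by \eqref{e.super}, and this event has probability $h(\psi(u))$.

Now let $F_0,F_1$ be as in the theorem and put $F_\theta=(1-\theta)F_0+\theta F_1$. For $|\theta-\theta'|\le1/2$, Step 3 applies to $F_\theta$ and $F_{\theta'}$ with $\delta=2d|\theta-\theta'|$. Hence $\theta\mapsto\psi_\theta(u)$ is Lipschitz, uniformly in $u$. In particular, $\pr(M_\theta+M'_{\theta'}>u)\to\pr(M_\theta+M'_\theta>u)$ as $\theta'\to\theta$. A second use of \eqref{e.compare} gives $|\partial_\theta\psi_\theta(u)|\le Kd\,h(\psi_\theta(u))$ for almost every $\theta$. So $\log\log(e/\psi_\theta(u))$ is Lipschitz in $\theta$ with constant $Kd$, which is the assertion. (If $\psi_0(u)=0$, the same differential inequality forces $\psi_1(u)=0$, and conversely; the ratio in the theorem is then read as $1$.)
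\end{proof}

\end{document}
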